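\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage{fullpage}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\wh}{\widehat}
\newcommand{\XX}{\mathscr X}
\newcommand{\PP}{\mathscr P}
\newcommand{\UU}{\mathscr U}
\newcommand{\BB}{\mathscr B}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\MM}{\mathcal M}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\R}{\mathrm R}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\spcl}{\operatorname{sp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
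\numberwithin{equation}{section}

\title[The local-global principle for constant reductive groups]
{A short proof of the local-global principle for constant reductive groups over semi-global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colliot-Th\'el\`ene, Harbater, Hartmann, Krashen, Parimala and Suresh proved a local-global principle for torsors under a constant reductive group over a semi-global field whose reduction graph is a monotonic tree. We give a short proof, based on the Cartan decomposition and a single successive approximation. The argument treats all reductive groups at once. It needs neither of the original hypotheses on the multiplicities of the closed fiber and on the residue characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a complete discrete valuation ring, and let $F$ be a {\em semi-global field} over $R$, that is, the function field of a curve over the fraction field of $R$. For a linear algebraic group $G$ over $F$, write $\Sha(F,G)$ for the kernel of $H^1(F,G)\to\prod_v H^1(F_v,G)$, where $v$ runs over the valuations defined by prime divisors on regular models of $F$. Patching yields local-global principles for rational groups (\cite{HHK09}, \cite{CTPS12}, \cite{HHK15}), but $\Sha(F,G)$ can be non-trivial even for a torus (\cite{CTPS16}).

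When $G$ is {\em constant}, meaning that it is defined over $R$, the triviality of $\Sha(F,G)$ can be deduced from the shape of the closed fiber of a model. This was shown for tori in \cite[Theorem~7.3]{CHHKPS20}, and for reductive groups it is the main theorem of \cite{CHHKPS22}. The purpose of this paper is to give a short proof of that theorem, in the following form (see Theorem~\ref{main}; the terminology is recalled in Section~\ref{setup}).

\begin{thm}
Suppose that $F$ has a normal crossings model $\XX$ over $R$ whose reduction graph is a monotonic tree. Then $\Sha(F,G)=1$ for every reductive group $G$ over $R$.
\end{thm}

In \cite[Theorem~4.2]{CHHKPS22} it is also assumed that the closed fiber of $\XX$ is reduced, and that the kernel $\mu(G)$ of the isogeny $G^{\rm sc}\times{\rm rad}(G)\to G$ is \'etale. The proof there has two stages. The first produces a torsor over $\XX$ that is trivial on the closed fiber. It uses unirationality, a reduction to anisotropic groups, and patching of torsors over the model. The second shows that such a torsor is trivial over $F$, by a d\'evissage to tori and simply connected groups. Tori are handled by the results of \cite{CHHKPS20}, which rest on flasque resolutions, and simply connected groups by the main theorem of Gille, Parimala and Suresh \cite{GPS}. For smooth curves, Bruneaux and Scavia \cite{BS} have recently extended the second stage, by smoothing combs in a compactification of the torsor. They assume either that the residue field is large or that $\mu(G)$ is \'etale, and in the latter case they also rely on \cite{GPS}.

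The proof below needs none of these tools. We start from an arbitrary extension $E$ of the given torsor to $\XX$ and never modify it. Instead, we lift a rational section of $E$ from the reduced closed fiber $X$, in three steps.
\begin{enumerate}[(1)]
\item By the Cartan decomposition, a rational section has a ``leading coefficient'' on each branch of $X$. It lifts locally at every regular point, and also at a node if the two leading coefficients there agree (Proposition~\ref{local lift}).
\item A section that lifts locally everywhere gives an $F$-point of $E$ (Theorem~\ref{criterion}). The obstructions lie in coherent cohomology, and we remove them by allowing poles at finitely many points where $G$ is split.
\item On a monotonic tree, the leading coefficients can be made to agree by translating the section by a constant on each component in turn.
\end{enumerate}

Several ideas here come from earlier work. Step~(3) is the inductive scheme of \cite[Proposition~3.4]{CHHKPS22}, carried out on the closed fiber alone. The successive approximation in step~(2) is modeled on that of Harbater, Hartmann and Krashen for rational groups (\cite[Sections~2 and~3]{HHK09}). Gille and Parimala adapted it to a small neighborhood of the identity in any reductive group, using unirationality (\cite[Section~3]{GP}); the split points let us factor the whole congruence subgroup. Working at auxiliary points where the group becomes isotropic, and lifting modifications from the closed fiber, are devices familiar from the work of Fedorov and Panin \cite{FP}; compare also \cite{GPS}.

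\medskip

{\bf Structure of the manuscript:}
Section~\ref{setup} fixes notation and states the standard results that we quote. Steps (1), (2) and (3) occupy Sections~\ref{local sec}, \ref{global sec} and~\ref{tree sec}, and they use no result of \cite{CHHKPS22}. Section~\ref{beyond sec} is a complement on models whose reduction graph is arbitrary. It shows that the lower bound for $\Sha(F,G)$ found in that paper is always exact.

\section{Patches and torsors} \label{setup}

We first describe the rings attached to a model, in notation close to that of \cite{CHHKPS22}. We then list the facts on which the proof depends.

\subsection{Models and their patches}

Let $t$ be a uniformizer of $R$ and let $k$ be its residue field. Throughout, $\XX$ is a {\em normal crossings model} of $F$. Thus $\XX$ is a regular integral flat projective $R$-curve with function field $F$, whose reduced closed fiber $X$ is a union of regular irreducible curves $X_0,\dots,X_r$ with normal crossings. A {\em node} is a point lying on two of these. We write $\II\subset\OO_\XX$ for the ideal sheaf of $X$, and we put $k(X)=\prod_i k(X_i)$ and $\kappa(X_i)=H^0(X_i,\OO_{X_i})$.

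For a closed point $P$, let $\wh R_P$ be the complete local ring of $\XX$ at $P$, with residue field $\kappa(P)$. A {\em branch} at $P$ is a height one prime $\wp\subset\wh R_P$ containing $t$; there is one for each component $X_i$ through $P$. The ring $\OO_\wp=\wh R_P/\wp$ is a complete discrete valuation ring with residue field $\kappa(P)$, and its fraction field $k_\wp$ is the completion of $k(X_i)$ at $P$. At a node with branches $\wp,\wp'$ we have
\begin{equation} \label{node}
\wh R_P/\II\wh R_P=\OO_{\wp}\times_{\kappa(P)}\OO_{\wp'}.
\end{equation}
Let $\wh R_\wp$ be the completion of the localization of $\wh R_P$ at $\wp$. We will also need the semilocal ring $A_P$ obtained from $\wh R_P$ by inverting all elements that lie in no branch. Its Jacobson radical is $\II A_P$, and $A_P/\II A_P=\prod_\wp k_\wp$, the product being over the branches at $P$.

Let $\PP$ be a finite set of closed points that contains the nodes and meets every $X_i$. Let $\UU$ be the set of components of $X\smallsetminus\PP$, and let $\BB$ be the set of branches at points of $\PP$. For $U\in\UU$, let $\wh R_U$ be the $t$-adic completion of the ring of elements of $F$ that are regular along $U$; then $\wh R_U/\II\wh R_U=k[U]$. The domains $\wh R_U,\wh R_P,\wh R_\wp$ are flat over $\XX$ and $t$-adically complete, and their fraction fields are denoted by $F_U,F_P,F_\wp$. A subscript $\UU$, $\PP$ or $\BB$ indicates the product over that set. So we have inclusions
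\[\wh R_\UU\subset\wh R_\BB\qquad\text{and}\qquad\wh R_\PP\subset A_\PP\subset\wh R_\BB.\]

The {\em reduction graph} has vertex set $\PP\cup\UU$, with an edge for each branch, joining its point to its component. Attach the field $\kappa(P)$ to $P\in\PP$, and the field $\kappa(X_i)$ to the element of $\UU$ contained in $X_i$. The graph is a {\em monotonic tree} if it is a tree and has a root for which the field at each vertex is contained in the fields at its children. Now $\kappa(X_i)\subseteq\kappa(P)$ whenever $P\in X_i$. So a component has the same field as its parent, and the root can be taken to be a component. Numbering the components by increasing distance from the root, we obtain the only property of monotonic trees that we will use:
\begin{equation} \label{mono}
\text{for $1\le j\le r$, \ $X_j$ meets $X_0\cup\dots\cup X_{j-1}$ in a single point $P_j$, and $\kappa(X_j)=\kappa(P_j)$.}
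\end{equation}
The nodes of $X$ are then exactly $P_1,\dots,P_r$.

\subsection{Results from the literature} \label{facts}

A {\em reductive group} over a scheme is a smooth affine group scheme with connected reductive geometric fibers. Torsors are right torsors. By {\em Hensel's lemma} we mean that $Y(A)\to Y(A/J)$ is surjective if $A$ is $J$-adically complete, $Y$ is a smooth $A$-scheme, and either $Y$ is affine or $A$ is local. We also use the following.

\begin{enumerate}[(F1)]
\item The intersection of $F_\UU$ and $F_\PP$ in $F_\BB$ is $F$ (\cite[Proposition~6.3]{HH10}, \cite[Section~3]{HHK15}).

\item Let $G$ be reductive over $\XX$. If a $G$-torsor over $F$ is trivial over $F_v$ for every codimension one point $v$ of $\XX$, then it extends to a $G$-torsor over $\XX$. (It extends to each $\OO_{\XX,v}$ by \cite[Lemma~4.1]{CTPS12}, and hence to $\XX$ by purity in dimension two, \cite[Th\'eor\`eme~6.13]{CTS79}. See \cite[Theorem~4.2]{CTPS12}.)

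\item A torsor under a reductive group over a complete discrete valuation ring is trivial if it is trivial over the fraction field (\cite{Nis84}, \cite[Theorem~1]{Guo}).

\item (Cartan decomposition.) Let $G$ be reductive over a complete discrete valuation ring $\OO$ with uniformizer $\pi$. Then every element of $G(\OO[1/\pi])$ has the form $h_1\lambda(\pi)h_2$, with $h_1,h_2\in G(\OO)$ and $\lambda:\Gm\to G$ a cocharacter over $\OO$. (This goes back to \cite[Section~4]{BT}. See \cite[Theorem~1.3]{AHH} for a short proof with arbitrary residue field.)

\item Let $G$ be reductive over a complete Noetherian local ring. The cocharacters of $G$ form a smooth scheme (\cite[XI, 4.2]{SGA3}). If $G$ is split over the residue field, then it is split (\cite[XXIV, 1.21]{SGA3}). In that case its big cell is an open neighborhood of the identity section that is isomorphic to an open subscheme of affine space (\cite[XXII, 4.1.2]{SGA3}).
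\end{enumerate}

Facts (F2) and (F3) provide the usual passage from valuations to patches, a step that \cite{CHHKPS22} also takes from the literature. Fact (F4) replaces the theorem of Bruhat--Tits--Rousseau used there, which corresponds to its anisotropic case.

\section{Local lifting} \label{local sec}

In this section $G$ is a reductive group over $\XX$. We give a condition under which a rational section of a $G$-torsor along $X$ lifts to the ring $A_P$.

\begin{defn} \label{lead}
Let $\wp$ be a branch at $P$ and let $g\in G(k_\wp)$. Suppose that $g=\lambda(z)\,a$, where $\lambda$ is a cocharacter of $G$ over $\OO_\wp$, where $z\in k_\wp^\times$, and where $a\in G(\OO_\wp)$. We then call $a(P)\in G(\kappa(P))$ a {\em leading coefficient} of $g$.
\end{defn}

Leading coefficients exist by (F4), since $h_1\lambda(\pi)h_2=(h_1\lambda h_1^{-1})(\pi)\cdot h_1h_2$. They need not be unique. If $c$ is a leading coefficient of $g$ and $b\in G(\OO_\wp)$, then clearly $c\,b(P)$ is a leading coefficient of $gb$.

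Now let $E$ be a $G$-torsor over $\XX$, let $s\in E(k(X))$, and let $P$ be a closed point. For a branch $\wp$ at $P$, the section $s$ gives a point of $E(k_\wp)$. So $E(\OO_\wp)$ is non-empty by (F3), and hence so is $E(\wh R_P)$ by Hensel's lemma. Given $e\in E(\wh R_P)$, the {\em coordinates} of $s$ with respect to $e$ are the elements $g_\wp\in G(k_\wp)$, one for each branch at $P$, such that $s=e\,g_\wp$ in $E(k_\wp)$.

\begin{defn}
The section $s$ is {\em balanced at $P$} if its coordinates with respect to some $e\in E(\wh R_P)$ have a common leading coefficient.
\end{defn}

This condition is automatic if $P$ is not a node, because there is then only one branch.

\begin{prop} \label{local lift}
If $s$ is balanced at $P$, then there is a point of $E(A_P)$ that has the same image as $s$ in $E(k_\wp)$ for every branch $\wp$ at $P$.
\end{prop}

\begin{proof}
Write $s=e\,\lambda_\wp(z_\wp)\,a_\wp$ as in Definition~\ref{lead}, with $a_\wp(P)$ independent of $\wp$. By~(\ref{node}), the elements $a_\wp$ define a point of $G(\wh R_P/\II\wh R_P)$. By Hensel's lemma this lifts to some $a\in G(\wh R_P)$. By (F5) and Hensel's lemma, each $\lambda_\wp$ lifts to a cocharacter $\tilde\lambda_\wp$ over $\wh R_P$. Choose $w_\wp\in A_P$ with residue $z_\wp$ at $\wp$, and with residue $1$ at the other branch if there is one. Then $w_\wp$ is a unit, and the point
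\[e\cdot\Bigl(\prod_\wp\tilde\lambda_\wp(w_\wp)\Bigr)\cdot a\ \in\ E(A_P)\]
has the required images.
\end{proof}

\section{Global factorization} \label{global sec}

We continue to let $G$ be any reductive group over $\XX$. Our goal is Theorem~\ref{criterion}, which assembles the local lifts into an $F$-point. It rests on a factorization of the congruence subgroup, for which we need points where $G$ is split. These are found by the classical argument for producing prime divisors of the values of a polynomial.

\begin{lem} \label{split points}
Each $X_i$ contains a closed point $Q_i$, not a node, such that $G$ is split over $\wh R_{Q_i}$.
\end{lem}

\begin{proof}
The group $G$ splits over a finite separable extension $k(X_i)[T]/(h)$ of $k(X_i)$, with $h$ monic. Choose a non-empty affine open subset $V\subset X_i$ containing no node, such that $h\in k[V][T]$ and $G$ is split over $k[V][T]/(h)$. By Riemann--Roch, some $b\in k[V]$ has a pole at every point of $X_i\smallsetminus V$. After replacing $b$ by a large power, the same is true of $h(b)$. Hence $h(b)$ has a zero $Q_i$, which must lie in $V$. Now $T\mapsto b(Q_i)$ defines a $k[V]$-homomorphism $k[V][T]/(h)\to\kappa(Q_i)$. So $G$ is split over $\kappa(Q_i)$, and we conclude by (F5).
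\end{proof}

\begin{prop} \label{factor}
Suppose that $\PP$ contains points $Q_0,\dots,Q_r$ as in Lemma~\ref{split points}. If $g\in G(\wh R_\BB)$ is congruent to $1$ modulo $\II$, then $ga\in G(A_\PP)$ for some $a\in G(\wh R_\UU)$.
\end{prop}

\begin{proof}
{\em Step 1: The linear problem.}
Choose $m\ge1$ with $\II^m\subseteq(t)$, and define ideal sheaves $\JJ_{qm+j}=t^q(\II^j+(t))$ for $q\ge0$ and $1\le j\le m$. (If the closed fiber is reduced, take $m=1$, so that $\JJ_n=(t^n)$.) Then
\[\JJ_1=\II,\qquad \II\JJ_n\subseteq\JJ_{n+1}\subseteq\JJ_n,\qquad \JJ_{n+m}=t\JJ_n.\]
Hence $\MM_n=\Lie(G)\otimes\JJ_n/\JJ_{n+1}$ is a coherent sheaf on $X$, and $\MM_{n+m}\simeq\MM_n$. If $C$ is one of $\wh R_\UU,\wh R_\PP,\wh R_\BB$, then the pullback of $\MM_n$ to $\Spec C$ is the module
\begin{equation} \label{Lie}
\MM_n\otimes C=\ker\bigl(G(C/\JJ_{n+1}C)\to G(C/\JJ_nC)\bigr).
\end{equation}

For any coherent sheaf $\MM$ on $X$, the cokernel of $(\MM\otimes\wh R_\PP)\oplus(\MM\otimes\wh R_\UU)\to\MM\otimes\wh R_\BB$ is $H^1(X,\MM)$. Indeed, let $\iota$ be the inclusion of the affine curve $X\smallsetminus\PP$. Then $\iota_*\iota^*\MM$ is acyclic, with global sections $\MM\otimes\wh R_\UU$. The kernel and cokernel of $\MM\to\iota_*\iota^*\MM$ are supported on $\PP$, and the cokernel has global sections $\operatorname{coker}(\MM\otimes\wh R_\PP\to\MM\otimes\wh R_\BB)$. The claim follows on taking cohomology.

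The Cartier divisor $D=Q_0+\dots+Q_r$ on $X$ is ample. Since there are only finitely many $\MM_n$ up to isomorphism, there is a single $N>0$ with $H^1(X,\MM_n(ND))=0$ for all $n$. Let $f=(f_P)\in\wh R_\PP$, where $f_P$ lifts a local equation of $ND$, and where $f_P=1$ if $P\notin D$. Then $f$ is a unit in $A_\PP$. Applying the previous paragraph to $\MM_n(ND)$, we get
\begin{equation} \label{linear}
\MM_n\otimes\wh R_\BB=f^{-1}\operatorname{im}(\MM_n\otimes\wh R_\PP)+\operatorname{im}(\MM_n\otimes\wh R_\UU)\qquad\text{for all } n\ge1.
\end{equation}

{\em Step 2: Charts.}
Let $d$ be the relative dimension of $G$. For each $P\in\PP$, choose an \'etale $\wh R_P$-morphism $\psi_P$ from an open neighborhood of the identity section of $G_{\wh R_P}$ to $\mathbb A^d$, with $\psi_P(1)=0$. For $P\in D$, use the big cell to make $\psi_P$ an open immersion. By \'etaleness and completeness, for each $x\in(\II\wh R_\BB)^d$ there is a unique $\phi(x)\in G(\wh R_\BB)$ that is congruent to $1$ modulo $\II$ and is sent to $x$ by the maps $\psi_P$. Put $L=f^{-1}\wh R_\PP^{\,d}\subset A_\PP^d$. Then
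\begin{equation} \label{mero}
\phi(\II L)\subseteq G(A_\PP).
\end{equation}
To see this, let $x\in\II L$. If $P\notin D$, then $x_P$ has entries in $\II\wh R_P$, and so it already lifts to $G(\wh R_P)$, because $\wh R_P$ is complete. If $P\in D$, then $x_P$ has entries in the maximal ideal of the local ring $A_P$, and so it is an $A_P$-point of the image of the open immersion $\psi_P$.

In these charts, the group law is a power series of the form $x+y+(\text{terms divisible by some }x_iy_j)$. Since $\II\JJ_n\subseteq\JJ_{n+1}$, it follows that
\begin{equation} \label{law}
\phi(x)\phi(y)\equiv\phi(x+y)\pmod{\JJ_{n+1}}\qquad\text{for } x\in\II L,\ y\in\JJ_nL.
\end{equation}
Moreover, if we trivialize $\Lie(G)$ over $\wh R_P$ by the differential of $\psi_P$, then the class of $\phi(y)$ in (\ref{Lie}) is $y$ modulo $\JJ_{n+1}$. As $y$ runs over $\JJ_nL$, these classes fill out the first summand in~(\ref{linear}).

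{\em Step 3: Approximation.}
We construct $x_n\in\II L$ and $a_n\in G(\wh R_\UU)$ with $ga_n\equiv\phi(x_n)$ modulo $\JJ_n$, starting from $x_1=0$ and $a_1=1$. Given $x_n$ and $a_n$, apply (\ref{linear}) to the class of $\phi(x_n)^{-1}ga_n$, and lift the second term by Hensel's lemma. This gives $y\in\JJ_nL$ and $b\in G(\wh R_\UU)$, with $b\equiv1$ modulo $\JJ_n$, such that
\[\phi(x_n)^{-1}ga_nb\equiv\phi(y)\pmod{\JJ_{n+1}}.\]
By (\ref{law}), we may take $x_{n+1}=x_n+y$ and $a_{n+1}=a_nb$.

We have $\JJ_n\subseteq t^q\II$ for $n>qm$. Both $\wh R_\UU$ and the finite $\wh R_\PP$-module $\II L$ are $t$-adically complete, so the two sequences converge to some $a\in G(\wh R_\UU)$ and $x\in\II L$. In the limit $ga=\phi(x)$, and this lies in $G(A_\PP)$ by (\ref{mero}).
\end{proof}

\begin{thm} \label{criterion}
Let $G$ be a reductive group over $\XX$, and let $E$ be a $G$-torsor over $\XX$. If some $s\in E(k(X))$ is balanced at every node, then $E(F)$ is non-empty.
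\end{thm}

\begin{proof}
Choose $\PP$ to contain the nodes, the points $Q_i$ of Lemma~\ref{split points}, and the finitely many points where $s$ is not defined. By Hensel's lemma, $s$ lifts to a point $u\in E(\wh R_\UU)$. By Proposition~\ref{local lift}, there is a point $p\in E(A_\PP)$ that agrees with $s$ over $k_\wp$ for all $\wp\in\BB$. Thus $u=pg$ for some $g\in G(\wh R_\BB)$ congruent to $1$ modulo $\II$. With $a$ as in Proposition~\ref{factor}, the point $ua=p(ga)$ of $E(F_\BB)$ lies in both $E(F_\UU)$ and $E(F_\PP)$. Since $E_F$ is affine, it lies in $E(F)$ by (F1).
\end{proof}

\section{The local-global principle} \label{tree sec}

It remains to find a balanced section. This is the only part of the proof that uses the shape of the reduction graph, or the assumption that $G$ is defined over $R$.

\begin{thm} \label{main}
Let $F$ be a semi-global field over a complete discrete valuation ring $R$, with a normal crossings model $\XX$ whose reduction graph is a monotonic tree. Then $\Sha(F,G)=1$ for every reductive group $G$ over $R$.
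\end{thm}

\begin{proof}
By (F2), a given class in $\Sha(F,G)$ is the generic fiber of a $G$-torsor $E$ over $\XX$. By (F3), $E$ is trivial over the complete local ring of $\XX$ at the generic point of each $X_i$, and hence over its residue field $k(X_i)$. So there exists $s=(s_0,\dots,s_r)\in E(k(X))$.

Number the components as in (\ref{mono}), and modify $s_j$ as follows for $j=1,\dots,r$ in turn. Take the two coordinates of $s$ with respect to some point of $E(\wh R_{P_j})$. Let $c$ be a leading coefficient of the coordinate on the branch along $X_j$, and let $c'$ be a leading coefficient of the other one. Since $G$ is defined over $R$, the element $c^{-1}c'\in G(\kappa(P_j))=G(\kappa(X_j))$ defines a constant section of $G$ over $X_j$. Replace $s_j$ by $s_jc^{-1}c'$. Both coordinates now have $c'$ as a leading coefficient, so $s$ is balanced at $P_j$. Nothing has changed at $P_1,\dots,P_{j-1}$, as these points do not lie on $X_j$.

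After $r$ steps, $s$ is balanced at every node. Hence $E(F)$ is non-empty by Theorem~\ref{criterion}.
\end{proof}

Theorem~\ref{criterion} also gives information about groups that are not constant.

\begin{cor} \label{nonconstant}
Let $G$ be a reductive group over a normal crossings model $\XX$.
\begin{enumerate}[(a)]
\item A $G$-torsor over $\XX$ that is trivial over $X$ is trivial over $F$.
\item If $X$ is irreducible, then $\Sha(F,G)=1$.
\end{enumerate}
\end{cor}

\begin{proof}
A section defined on all of $X$ is balanced everywhere, as we see by taking trivial cocharacters in Definition~\ref{lead}. This gives~(a). For~(b), the first paragraph of the previous proof provides $E$ and $s$, and there are no nodes.
\end{proof}

For smooth models over a complete ring, part~(b) removes the hypotheses on $\mu(G)$ or on the residue field from \cite[Corollary~1.4]{BS}. On the other hand, \cite{GPS} and \cite{BS} prove Zariski local triviality over general Henselian bases, which we do not address.

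\section{The Tate-Shafarevich set for an arbitrary reduction graph} \label{beyond sec}

This section plays no role in the proof of Theorem~\ref{main}. Here we combine Theorem~\ref{criterion} with the specialization map of \cite{CHHKPS22} to compute $\Sha(F,G)$ for any normal crossings model $\XX$ and any reductive group $G$ over $R$.

Over a field $\kappa$, two points of $G(\kappa)$ are $\R$-equivalent if and only if they are the values at $0$ and $\infty$ of a rational map $\mathbb P^1_\kappa\dashrightarrow G$ (\cite[II.1.1]{Gil97}). We take two facts from \cite[Appendix and Section~5]{CHHKPS22}. First, for each branch $\wp$ at $P$ there is a homomorphism $\spcl:G(k_\wp)\to G(\kappa(P))/\R$ that factors through $G(k_\wp)/\R$ and is given by reduction on $G(\OO_\wp)$. Thus $\spcl(g)$ is the class of any leading coefficient of $g$. Second, given $\xi\in\Sha(F,G)$, choose $E$ and $s$ as at the start of the proof of Theorem~\ref{main}, and let $g_\wp$ be the coordinates of $s$ with respect to points $e_P\in E(\wh R_P)$. Then the double coset of $(\spcl(g_\wp))_\wp$ depends only on $\xi$, and this defines a surjection
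\[\theta_0:\Sha(F,G)\to\prod_P G(\kappa(P))\ \Big\backslash\ \prod_P\prod_{\wp\text{ at }P}\bigl(G(\kappa(P))/\R\bigr)\ \Big/\ G(k(X)),\]
where $P$ runs over the nodes. (This is \cite[Proposition~5.2(a)]{CHHKPS22}, for any $\PP$ outside of which $s$ is defined. Points other than nodes contribute nothing to the target, and we have exchanged the two sides by inversion.)

\begin{thm} \label{exact}
The map $\theta_0$ is bijective.
\end{thm}

\begin{proof}
Suppose that $\theta_0(\xi)=\theta_0(\xi')$, and use primes for the data attached to $\xi'$. After changing $s'$ and the points $e'_P$, we may assume that $\spcl(g_\wp)=\spcl(g'_\wp)$ for every branch at a node. The scheme $Z=\operatorname{Isom}_G(E',E)$ is a torsor under the reductive $\XX$-group $G'=\operatorname{Aut}_G(E')$. Let $\sigma\in Z(k(X))$ be the isomorphism that takes $s'$ to $s$. At a node $P$, the points $e_P,e'_P$ identify both $G'$ and $Z$ with $G$ over $\wh R_P$, and $\sigma$ has coordinates $g_\wp(g'_\wp)^{-1}$. Choose leading coefficients $c_\wp$ of these two coordinates. Both are $\R$-equivalent to $1$.

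Blow up $\XX$ at all the nodes. The result is again a normal crossings model. The exceptional curve over $P$ is a copy of $\mathbb P^1_{\kappa(P)}$ that meets the two branches at distinct rational points. Extend $\sigma$ to this curve by a rational map to $G$ whose values at these points are the two elements $c_\wp$. The extended section is balanced at every node of the new model. So $Z(F)$ is non-empty by Theorem~\ref{criterion}, and $\xi=\xi'$.
\end{proof}

For tori, Theorem~\ref{exact} follows from \cite{CHHKPS20}. It was proved in \cite[Theorem~6.3]{CHHKPS22} when $\mu(G)$ is \'etale and the closed fiber is a reduced union of copies of $\mathbb P^1_k$ meeting at $k$-points. In particular, the explicit formula for $\Sha(F,G)$ that is deduced from that case in \cite[Theorem~6.5]{CHHKPS22} holds without the assumptions of \'etaleness and reducedness.

\end{document}
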